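# Shy couplings in the plane: local rigidity and two Brownian lions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two reflected Brownian motions in an annulus can be coupled so that they stay a positive distance apart forever. Bramson, Burdzy and Kendall asked whether such *shy* couplings always come from a symmetry, and whether there is a theory of shyness for several motions. We study both questions in bounded smooth planar domains with any number of holes. We prove that a Brownian Man can never be shy of two independent Brownian Lions, whatever the domain and whatever co-adapted coupling is used. The reason is a local rigidity theorem: if a shy coupling exists, then near some concave boundary point the Man can remain shy only by copying the Lion exactly through a rigid motion. We also show that the number of pairwise shy motions is bounded unless the domain has a circular hole.

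The proof first finds a deterministic pursuit along an intrinsic geodesic. A Brownian effect of order $t^{3/4}$ at concave boundary points then forces this geodesic to have periodic curvature.

## 1. Introduction.

### 1.1. Results and motivation.

A coupling of reflected Brownian motions $X$ and $Y$ in a bounded domain is *$\varepsilon$-shy* if, with positive probability, $|X_t-Y_t|\ge\varepsilon$ for all $t$. It is *shy* if this holds for some $\varepsilon>0$. The basic example is $Y=-X$ in an annulus centred at the origin.

The notion is due to Benjamini, Burdzy and Chen (2007). They, and then Kendall (2009), excluded shy co-adapted couplings in various convex domains. Bramson, Burdzy and Kendall (2013) excluded them in regular CAT(0) domains, which include the smooth simply connected planar domains. The same authors (2014) went on to a larger class containing regular star-shaped domains.

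All these theorems concern domains in which the Lion wins the deterministic Lion and Man game. A hole gives the Man a loop to run around, so that game does not decide shyness in general planar domains. Bramson, Burdzy and Kendall (2014, Section 6) give particular domains which have such a loop and yet support no shy coupling.

We take up two problems from the last section of Bramson, Burdzy and Kendall (2013). Their Conjecture 2 says that whenever shyness is possible, it can be realized by a rigid motion. Their question (4) asks for a theory of multiple shyness, corresponding to the games with several Lions studied by Croft (1964).

Throughout, $D$ is a bounded connected open subset of $\mathbb R^2$ with $C^\infty$ boundary. Our first result needs no further assumption on its shape or topology.

**Theorem 1.** *For each $\varepsilon>0$ there are $C,c>0$ with the following property. Let $X^1,X^2,Y$ be co-adapted reflected Brownian motions in $D$, with $X^1$ and $X^2$ independent. Then, for all $T\geq0$,*
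$$\mathbb P\Big[\min_{i=1,2}|X^i_t-Y_t|\ge\varepsilon\text{ for all }t\le T\Big]\le Ce^{-cT}.$$

The annulus shows that one Lion is not enough. Some hypothesis on the pair of Lions is needed, since otherwise one could take $X^1=X^2$.

The theorem does not merely reflect the dimension or the deterministic game. On the flat two-dimensional torus, the Man avoids two independent Lions by copying one coordinate from each, with a shift. In a polygonal region with holes, two deterministic Lions need not catch the Man [Abrahamsen, Holm, Rotenberg and Wulff-Nilsen (2017)].

The mechanism behind Theorem 1 is a local form of Conjecture 2, in which rigidity is not only possible but unavoidable.

**Theorem 2.** *Suppose that $D$ supports an $\varepsilon$-shy co-adapted coupling. Then there are a point $x\in\partial D$, an open disc $U$ centred at $x$, and a rigid motion $R$ with $R(D\cap U)=D\cap R(U)$, such that:*

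1. *some co-adapted coupling started from $(x,Rx)$ almost surely satisfies $|X_t-Y_t|\ge\varepsilon$ for all $t$;*
2. *every such coupling satisfies $Y_t=RX_t$ until $X$ leaves $U$.*

There is a second natural meaning of multiple shyness. Call $N$ motions *pairwise shy* if, for some $\varepsilon>0$, with positive probability all their mutual distances remain at least $\varepsilon$ forever. In an annulus, rotations provide examples for every $N$.

**Theorem 3.** *If no hole of $D$ is a disc, then there is $N_0<\infty$ such that no co-adapted coupling of more than $N_0$ reflected Brownian motions in $D$ is pairwise shy.*

Theorem 2 does not assert that $R$ preserves all of $D$, so Conjecture 2 itself is not settled here. We also prove no nonexistence result in dimension three or higher.

Section 2 replaces a shy coupling by a compact set of safe positions, on which a deterministic game can be played. Section 3 collects the geometry. Section 4 contains the main argument, and Section 5 deduces the theorems.

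### 1.2. Some basic tools for probabilistic coupling.

Write $\rho$ for the Euclidean distance to $\partial D$ and $\mathbf n=\nabla\rho$ for the inward normal. Write $d$ for the intrinsic distance, that is, the least length of a connecting path in $\overline D$. It is continuous on $\overline D\times\overline D$.

For $x\in\overline D$ and a continuous path $\omega$ with $\omega(0)=0$, the Skorokhod equation
$$\xi(t)=x+\omega(t)+\int_0^t\mathbf n(\xi)\,\mathrm dL$$
has a unique solution $\xi=\Gamma(x,\omega)$ in $\overline D$, with $L$ nondecreasing and increasing only when $\xi\in\partial D$. The map $\Gamma$ is jointly continuous for locally uniform convergence [Saisho (1987), Theorem 4.1].

A *co-adapted coupling* consists of processes $\Gamma(x^i,B^i)$, with deterministic starting points, where the $B^i$ are Brownian motions with respect to one common filtration.

We shall use the fact that reflection does not increase length:
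$$|\xi'|\le|\omega'|\quad\text{a.e., if $\omega$ is absolutely continuous.}\tag{1}$$
Indeed, near the boundary $\rho(\xi)$ is the one-dimensional Skorokhod reflection of an absolutely continuous function, so $L$ is absolutely continuous. At almost every time with $\xi\in\partial D$, the vector $\xi'$ is then the tangential part of $\omega'$. Compare Lemma 19 of Bramson, Burdzy and Kendall (2013).

## 2. Viable sets and the deterministic pursuit problem.

Fix $n\ge2$, a set of indices $J\subseteq\{1,\dots,n\}$ and a closed set $F\subseteq\overline D^{\,n}$. Call a co-adapted coupling of $n$ motions *admissible* if the motions indexed by $J$ are independent. Let $K_F$ be the set of starting points from which some admissible coupling almost surely stays in $F$ forever.

The following compactness argument is similar to Proposition 20 of Bramson, Burdzy and Kendall (2013).

**Proposition 4.** *The set $K_F$ is compact. Every admissible coupling that almost surely stays in $F$ almost surely stays in $K_F$. If $K_F$ is empty, then the exit time from $F$ has an exponential tail, uniformly over all admissible couplings and starting points.*

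*Proof.* Let $\mathcal Q$ be the set of joint laws of the driving motions of admissible couplings. Independent motions have zero covariation. By Lévy's theorem, a law therefore lies in $\mathcal Q$ exactly when each $B^i$, and also the vector $(B^j)_{j\in J}$, is a Brownian motion in the canonical filtration.

This amounts to countably many identities
$$\mathbb E\big[\Phi\,e^{\mathrm i\lambda\cdot(W_t-W_s)}\big]=e^{-|\lambda|^2(t-s)/2}\,\mathbb E[\Phi],$$
where $W$ is one of these processes and $\Phi$ is a bounded continuous function of all the paths up to time $s$. Hence $\mathcal Q$ is weakly closed, and being tight it is compact. The identities also show that, for fixed $t$, the conditional law of the increments after $t$, given the past, almost surely lies in $\mathcal Q$.

Suppose that $z_m\to z$ and $Q_m\to Q$, and that the coupling with data $(z_m,Q_m)$ stays in $F$ during $[0,m]$ with probability at least $1-1/m$. By continuity of $\Gamma$ and the portmanteau theorem, the coupling with data $(z,Q)$ almost surely stays in $F$ forever. Thus $K_F$ is closed.

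By the same argument, if $K_F$ is empty then there is an $m$ such that every admissible coupling leaves $F$ by time $m$ with probability at least $1/m$. Conditioning at multiples of $m$ gives the exponential tail.

Finally, if a coupling almost surely stays in $F$, conditioning shows that it lies in $K_F$ at all rational times. It does so at all times because $K_F$ is closed. ∎

We borrow the next term from stochastic control [Aubin and Da Prato (1990)].

**Definition 5.** A nonempty compact set $K\subset\overline D\times\overline D$, disjoint from the diagonal, is *viable* if from each of its points there starts a co-adapted coupling that almost surely stays in $K$.

If $K$ is viable, then so is its transpose $K^\top=\{(y,x):(x,y)\in K\}$.

Passing from couplings to pursuit by means of unlikely fast motions is an idea of Benjamini, Burdzy and Chen (2007) and Bramson, Burdzy and Kendall (2013). We need it in the following form.

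**Lemma 6.** *Let $K$ be viable and $(x,y)\in K$. For every path $\xi:[0,T]\to\overline D$ from $x$ with speed at most $1$, there is a path $\zeta:[0,T]\to\overline D$ from $y$ with speed at most $1$ such that $(\xi(s),\zeta(s))\in K$ for all $s$.*

*Proof.* Let $x'\in\overline D$ and $\ell=d(x,x')$. Take a coupling from $(x,y)$ that stays in $K$. The law of $X_t$ is that of $\Gamma(x,\sqrt t\,B)(1)$, and similarly for $Y_t$. By Schilder's theorem and continuity of $\Gamma$, for each $\eta>0$,
$$\liminf_{t\downarrow0}t\log\mathbb P[d(X_t,x')<\eta]\ge-\frac{\ell^2}2,\qquad
\limsup_{t\downarrow0}t\log\mathbb P[d(y,Y_t)\ge\ell+\eta]\le-\frac{(\ell+\eta)^2}2 .$$
The first bound uses a shortest path from $x$ to $x'$, and the second uses (1).

For small $t$, the first event thus has larger probability than the second. Letting $\eta\downarrow0$, compactness gives a point $y'$ with $(x',y')\in K$ and $d(y,y')\le d(x,x')$.

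Apply this successively along a partition of $[0,T]$, and join the resulting points by shortest paths. As the mesh tends to zero, the Arzelà–Ascoli theorem yields $\zeta$. ∎

## 3. Geodesics and chases.

### 3.1. Geometry near a concave arc.

Define the boundary curvature $\kappa$ by $c''=-\kappa\mathbf n$, where $c$ is a unit-speed parametrization of $\partial D$. Thus $\kappa>0$ on the rim of a circular hole. A *concave arc* is a compact subarc of $\partial D$ on which $\kappa>0$.

A *geodesic* is a unit-speed, locally shortest path $\gamma$ in $\overline D$. We put $k(s)=\max\{\kappa(\gamma(s)),0\}$ if $\gamma(s)\in\partial D$, and $k(s)=0$ otherwise.

**Lemma 7.** *Geodesics have the following properties.*

1. *The velocity $\gamma'$ is Lipschitz, with a constant depending only on $D$.*
2. *We have $\kappa\geq0$ wherever $\gamma$ meets $\partial D$ at an interior time, and $|\gamma''|=k$ a.e.*
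3. *For each $\kappa_0>0$ there is $\delta>0$ such that, if $k(s_0)\ge\kappa_0$, then the set $\{s:|s-s_0|\le\delta,\ \gamma(s)\in\partial D\}$ is an interval on which $k>0$.*

*Proof.* Part (1) is standard. See Alexander, Berg and Bishop (1987), or Proposition 12 of Bramson, Burdzy and Kendall (2013) together with the appendix of Bramson, Burdzy and Kendall (2014).

Geodesics are straight in $D$. Near a boundary point with $\kappa<0$, the set $\overline D$ is strictly convex, so no geodesic passes through that point. Almost everywhere on $\{\gamma\in\partial D\}$, the first two derivatives of $\rho\circ\gamma$ vanish. This gives $\gamma''=-\kappa\mathbf n$ there, and proves (2).

For (3), an excursion into $D$ is a straight segment, whereas a chord of a short concave arc leaves $\overline D$. ∎

The function $k$ is upper semicontinuous, and by part (3) it has one-sided limits everywhere. If geodesics $\gamma_n$ converge uniformly to a geodesic $\gamma$, then $\gamma_n''\to\gamma''$ weakly by part (1). Consequently
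$$\int_Ek_\gamma\le\liminf_{n\to\infty}\int_Ek_{\gamma_n}\qquad\text{for every bounded measurable set }E.\tag{2}$$

Let $c$ now parametrize a concave arc by arc length. Near the arc we use coordinates $(\theta,\rho)$, defined by $q=c(\theta)+\rho\,\mathbf n(c(\theta))$. They satisfy
$$\nabla\theta\cdot\nabla\rho=0,\qquad|\nabla\theta|=(1+\kappa\rho)^{-1},\qquad\text{where }\kappa=\kappa(c(\theta)).$$

Each nearby point $q\in\overline D$ lies on one forward and one backward tangent:
$$q=c(s_+)+\ell_+c'(s_+)=c(s_-)-\ell_-c'(s_-),\qquad\ell_\pm\ge0\text{ small}.$$
Set $u_\pm(q)=s_\pm\pm\ell_\pm$. The level curves of these functions are the involutes of the arc.

Following the arc and then the tangent gives a path of length $u_+(q)-a$ from $c(a)$ to $q$, for $a\le s_+$. Likewise there is a path of length $a-u_-(q)$ from $q$ to $c(a)$, for $a\ge s_-$.

**Lemma 8.** *The functions $u_\pm$ are $C^1$ up to the boundary, and $|\nabla u_\pm|=1$. Uniformly as $\rho\downarrow0$,*
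$$\partial_\theta u_\pm=1+o(1),\qquad\partial_\rho u_\pm=\pm(1+o(1))\sqrt{2\kappa\rho},\tag{3}$$
$$\pm(u_\pm-\theta)=\big(\tfrac23\sqrt{2\kappa}+o(1)\big)\rho^{3/2}.\tag{4}$$

*Proof.* Differentiating the two representations of $q$ gives $\nabla u_\pm=c'(s_\pm)$. This proves the first assertions and the first part of (3).

The function $\ell\mapsto\rho(c(s)\pm\ell c'(s))$ vanishes at $0$ together with its derivative, and has second derivative $\kappa+o(1)$. Its derivative is therefore $(1+o(1))\sqrt{2\kappa\rho}$. That derivative equals $\pm\nabla u_\pm\cdot\nabla\rho$, which proves the rest of (3). Since $u_\pm=\theta$ on the arc, (4) follows by integration. ∎

### 3.2. Chases.

From now until the end of Section 4, fix a viable set $K$ and put
$$r=\min_{(x,y)\in K}d(x,y)>0.$$

**Definition 9.** A *chase* is a path $\gamma$ in $\overline D$ with speed at most $1$, defined on a closed interval of length at least $r$, such that $(\gamma(s),\gamma(s+r))\in K$ whenever both points are defined. A *window* is a chase on an interval of length exactly $r$. An *extension of duration $b$* of a window on $[0,r]$ is a chase on $[0,r+b]$ that continues it.

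Think of the Lion at $\gamma(s)$, following in the footsteps of the Man at $\gamma(s+r)$. We record the elementary properties of chases.

- By the definition of $r$, every window is a shortest path. So every chase is a geodesic.
- Windows exist, since one may take a shortest path between a minimizing pair.
- Applying Lemma 6 to the last window extends any chase by a further time $r$, and hence indefinitely.
- Time reversal turns chases for $K$ into chases for $K^\top$.
- The chases on a given compact interval form a compact set in the uniform topology.

A window may have several extensions, because the Man may either follow a concave arc or leave it along a tangent. The important case is when he has no choice.

**Definition 10.** A chase $\gamma$ on $[0,r+b]$, where $0<2b\le r$, is *forced* if:

1. $\gamma([r-b,r+b])$ is a concave arc;
2. $\gamma([0,b])$ is a concave arc, or a segment in $D$, or a segment interior to a straight part of $\partial D$;
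3. $\gamma$ is the only extension of duration $b$ of the window $\gamma|_{[0,r]}$.

For a forced chase write $x=\gamma(0)$, $y=\gamma(r)$ and $p=\gamma(b)$. Let $\theta,u_\pm$ refer to the Man's arc $c(s)=\gamma(r+s)$.

If $\gamma([0,b])$ is a concave arc, let $\tilde\theta,\tilde u_\pm$ refer to the Lion's arc $\tilde c(s)=\gamma(s)$, and put $v=\tilde u_-$. If it is a segment, put $v(x')=b-|x'-p|$. In either case $v(x)=0$, and each $x'\in\overline D$ near $x$ is joined to $p$ by a path of length $b-v(x')$. This path converges uniformly to $\gamma|_{[0,b]}$ as $x'\to x$.

## 4. From deterministic pursuit to rigidity.

### 4.1. The cost of following a concave arc.

The first lemma says that a Man who cannot leave the arc must keep his lead, measured by the distance still to be run along it.

**Lemma 11.** *For a forced chase, every $(x',y')\in K$ sufficiently near $(x,y)$ satisfies*
$$u_-(y')\ge v(x').$$

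*Proof.* Suppose that $(x_n,y_n)\in K$ tends to $(x,y)$, and that $g_n=v(x_n)-u_-(y_n)>0$ for all $n$.

Let $\xi_n$ run at unit speed along the path just described from $x_n$ to $p$, and then rest. Let $\zeta_n$ be a response on $[0,b]$ given by Lemma 6. Every subsequential limit of $\zeta_n$ defines an extension of $\gamma|_{[0,r]}$. Since the chase is forced, $\zeta_n\to c$ uniformly on $[0,b]$.

Take $n$ large and $0\le t\le b/2$. Abbreviate $v_n=v(x_n)$, and let $m=\gamma(r-b)$. Passing through $p$ and $m$ gives
$$r\le d(\xi_n(t),\zeta_n(t))\le(b-v_n-t)+(r-2b)+\big(b+u_+(\zeta_n(t))\big).$$
Hence $u_+(\zeta_n(t))\ge t+v_n$. On the other hand, $|\nabla u_-|=1$ implies $u_-(\zeta_n(t))\le t+v_n-g_n$.

Define
$$w_n(t)=t+v_n-\theta(\zeta_n(t)),\qquad z_n(t)=\rho(\zeta_n(t)).$$
By (4), the two inequalities give $w_n\le Cz_n^{3/2}$ and $g_n-w_n\le Cz_n^{3/2}$. Therefore
$$Cz_n^{3/2}\ge\max\{|w_n|,\,g_n/2\}.$$
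Since $\zeta_n$ has speed at most $1$, we also have, almost everywhere,
$$w_n'\ge1-(1+\kappa z_n)^{-1}\ge c_1z_n\ge c_2\max\{|w_n|,\,g_n/2\}^{2/3}.$$
The positive constants here do not depend on $n$.

Thus $w_n$ is strictly increasing and vanishes at most once. Away from that zero, its real cube root has derivative at least $c_2/3$ almost everywhere. Consequently
$$w_n(b/2)^{1/3}-w_n(0)^{1/3}\ge c_2b/6.$$
But $w_n\to0$ uniformly, because $\zeta_n\to c$ and $v_n\to0$. This is a contradiction. ∎

The next step uses the randomness in a way that the deterministic game does not record. A Brownian particle started on a concave arc rises to a height of order $t^{1/2}$. By (4), this costs it a distance of order $t^{3/4}$, which dominates all the Itô terms.

**Lemma 12.** *For a forced chase, $\kappa(y)\le k(0)$. In particular, the Lion is also on a concave arc.*

*Proof.* Run a coupling $(X,Y)$ from $(x,y)$ that stays in $K$. Let $S$ be its exit time from a small neighbourhood whose closure lies where Lemma 11 applies.

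The function $\theta$ is smooth and has zero normal derivative. Itô's formula gives $\mathbb E\,\theta(Y_{t\wedge S})=O(t)$.

Itô's formula and the one-dimensional Skorokhod lemma also give
$$\rho(Y_t)=\beta_t-\min_{s\le t}\beta_s+O(t)\qquad\text{for }t\le S,$$
where $\beta$ is a linear Brownian motion and the error bound is deterministic. As $S>0$ almost surely, $t^{-1/2}\rho(Y_{t\wedge S})$ converges in law to $|G|$, for a standard normal variable $G$. It is also bounded in $L^2$. With $\mu=\frac{2\sqrt2}3\,\mathbb E|G|^{3/2}$, formula (4) yields
$$\mathbb E\,u_-(Y_{t\wedge S})=-\mu\sqrt{\kappa(y)}\;t^{3/4}+o(t^{3/4}).$$

If the Lion is on a concave arc, the same calculation gives
$$\mathbb E\,v(X_{t\wedge S})=-\mu\sqrt{k(0)}\;t^{3/4}+o(t^{3/4}).$$
This formula also holds when he is on a segment. In that case $k(0)=0$, and $v$ is smooth near $x$ with zero normal derivative at any nearby boundary point, so the expectation is $O(t)$.

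By Lemma 11, $u_-(Y_{t\wedge S})\ge v(X_{t\wedge S})$. Take expectations, divide by $t^{3/4}$, and let $t\downarrow0$. ∎

### 4.2. A chase with periodic curvature.

By (2) and compactness, the total curvature $\int k$ attains its minimum over all windows. Call a window attaining it *minimal*.

**Proposition 13.** *There is a chase $\gamma$ on $[0,\infty)$ such that $k(s+r)=k(s)$ for almost every $s$, and all of whose windows are minimal. Moreover, $\operatorname{ess\,sup}k\ge1/\operatorname{diam}D$.*

*Proof.* *Step 1.* We claim that, for every window $\sigma$ on $[0,r]$ and every $\eta>0$, some extension of positive duration satisfies
$$k(r+s)\le k(s)+\eta\qquad\text{for almost every $s$ up to that duration.}\tag{5}$$

If $k(r)\le k(0+)$, any sufficiently short extension will do, by upper semicontinuity. Otherwise $y=\sigma(r)$ lies on $\partial D$ and $\kappa(y)>k(0+)$. Choose $\delta\in(0,r]$ so small that Lemma 7(3) applies at $y$, and that
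$$k(s)<\kappa(q)\qquad\text{for }0<s\le\delta\text{ and }q\in\partial D,\ |q-y|\le\delta.\tag{6}$$

Each extension of duration $\delta$ follows the boundary for some time $a\in[0,\delta]$, and then continues along the tangent. By compactness there is a least possible value $a_0$ of $a$. If $a_0=0$, we have a straight extension, and (5) holds.

Suppose that $a_0>0$. Every extension of duration at most $a_0$ follows the boundary, since it can be continued to duration $\delta$. Let $\gamma$ be the extension of duration $a_0$.

Choose $s_0$ and $b$, with $[s_0-b,s_0+b]\subset(0,a_0)$, so that $\sigma([s_0,s_0+b])$ has one of the three forms in Definition 10(2). This is possible for the following reason. If $\sigma$ does not enter $D$ during $(0,a_0)$, then it runs along a part of the boundary on which $\kappa\ge0$. There $\kappa$ is either positive somewhere or identically zero.

The chase $\gamma(s_0+\cdot)$ on $[0,r+b]$ is then forced. Lemma 12 gives $\kappa(\gamma(s_0+r))\le k(s_0)$, contradicting (6). This proves the claim.

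*Step 2.* Let $T$ be the supremum of the durations, at most $r$, of extensions of $\sigma$ satisfying (5). By compactness and (2), the supremum is attained. If $T<r$, then Step 1 applied to the last window would increase it. Hence $T=r$.

Letting $\eta\downarrow0$ and using (2) again, we find that every window has an extension of duration $r$ with $k(r+s)\le k(s)$ almost everywhere.

*Step 3.* Start from a minimal window and apply Step 2 repeatedly. Minimality makes each inequality an equality almost everywhere. The resulting chase has periodic curvature, so all its windows have the same total curvature and are minimal.

Finally, almost everywhere,
$$\frac{\mathrm d^2}{\mathrm ds^2}\,\frac12|\gamma(s)-\gamma(0)|^2\ge1-k(s)\operatorname{diam}D.$$
Since $\gamma$ is bounded, this proves the last assertion. ∎

### 4.3. Local rigidity.

**Proposition 14.** *There are a point $x\in\partial D$, an open disc $U$ centred at $x$, and a rigid motion $R$ such that $R(D\cap U)=D\cap R(U)$ and $(x,Rx)\in K$. Moreover, every co-adapted coupling that starts from $(x,Rx)$ and almost surely stays in $K$ satisfies $Y_t=RX_t$ until $X$ leaves $U$.*

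*Proof.* Take the chase $\gamma$ of Proposition 13. The set $\{k>0\}$ has positive measure, so by Lemma 7(3) it contains a nondegenerate interval $I$. Periodicity shows that $\gamma(I+r)\subset\partial D$, and then continuity gives $\kappa(\gamma(s+r))=\kappa(\gamma(s))$ throughout $I$.

Shift time and choose $b\le r/2$ so that $[-b,b]\subset I$. Take $b$ small enough for Lemma 7(3) to apply, with $\delta=b$, at $x=\gamma(0)$ and at $y=\gamma(r)$.

The arcs $\tilde c(s)=\gamma(s)$ and $c(s)=\gamma(r+s)$, $|s|\le b$, have the same curvature function. Hence there is a rigid motion $R$, possibly reversing orientation, which carries $\tilde c(s)$ to $c(s)$ and matches the inward normals. It maps the part of $D$ near $x$ onto the part of $D$ near $y=Rx$. In particular, $\tilde u_\pm=u_\pm\circ R$.

*The chase is forced in both directions.* Any other extension of $\gamma|_{[0,r]}$ of duration $b$ would leave the arc along a tangent before time $r+b$. Its window on $[b,r+b]$ would have smaller total curvature than the corresponding window of $\gamma$, contradicting minimality. So $\gamma|_{[0,r+b]}$ is forced.

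In the same way, $s\mapsto\gamma(r-s)$, $0\le s\le r+b$, is a forced chase for $K^\top$. Reversing an arc replaces $u_-$ by $-u_+$. The two applications of Lemma 11 therefore give
$$u_-(y')\ge u_-(Rx'),\qquad u_+(y')\ge u_+(Rx')\tag{7}$$
for all $(x',y')\in K$ near $(x,y)$.

*A cone condition.* Let $(\theta_1,\rho_1)$ be the coordinates of $Rx'$, and $(\theta_2,\rho_2)$ those of $y'$. By (3), on a small coordinate rectangle at $y$ we have
$$\tfrac12\le\partial_\theta u_\pm\le2,\qquad\pm\partial_\rho u_\pm\ge c_1\sqrt\rho.$$
Use the first inequality of (7) if $\rho_2\ge\rho_1$, and the second if $\rho_2\le\rho_1$. In either case,
$$\theta_2-\theta_1\ge\frac{c_1}{3}\,\big|\rho_2^{3/2}-\rho_1^{3/2}\big|.\tag{8}$$

*A nonnegative martingale.* Take a smooth simply connected subdomain of $D$ that coincides with $D$ near $y$. Map it conformally onto the upper half-plane, sending $y$ to $0$. By the Kellogg–Warschawski theorem, the map is smooth up to the boundary near $y$ and has nonzero derivative there [Pommerenke (1992), Theorems 3.5 and 3.6].

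Let $h$ be its real part, with the sign chosen so that $\partial_\theta h(y)>0$. Then $h$ is harmonic and has zero normal derivative on $\partial D$ near $y$. In particular, $\partial_\theta h\ge c_2>0$ and $|\partial_\rho h|\le C\rho$ near $y$. Together with (8), this gives
$$h(y')-h(Rx')\ge c_2(\theta_2-\theta_1)-C|\rho_2^2-\rho_1^2|\ge\frac{c_2}2(\theta_2-\theta_1)\ge0\tag{9}$$
once the neighbourhood is small enough. By (8), the left side vanishes only if $y'=Rx'$.

Choose $U$ so small that (8) and (9) hold on $K\cap(\overline U\times R\overline U)$. Let $(X,Y)$ be a coupling as in the statement, and let $S$ be its exit time from $U\times RU$. By Itô's formula,
$$h(Y_{t\wedge S})-h(RX_{t\wedge S})$$
is a bounded martingale in the common filtration. It is nonnegative by (9), and it starts at zero. It therefore vanishes identically.

Thus $Y=RX$ up to time $S$, and consequently $S$ is the exit time of $X$ from $U$. ∎

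## 5. Proofs of the main theorems.

*Proof of Theorem 2.* Apply Proposition 4 with $n=2$, $J=\varnothing$ and $F=\{|x-y|\ge\varepsilon\}$. The existence of an $\varepsilon$-shy coupling shows that $K_F$ is nonempty, and hence viable. Every coupling that almost surely stays in $F$ stays in $K_F$. Both assertions now follow from Proposition 14. ∎

*Proof of Theorem 1.* Apply Proposition 4 with $n=3$, with $J$ indexing the Lions, and with
$$F=\{(x^1,x^2,y):|x^1-y|\ge\varepsilon,\ |x^2-y|\ge\varepsilon\}.$$
It suffices to show that $K_F$ is empty.

Suppose it is not. Its projection $K$ onto the coordinates $(x^1,y)$ is viable. Take $x,R,U$ from Proposition 14, shrinking $U$ so that its radius is less than $\varepsilon/2$. Choose $x^2$ with $(x,x^2,Rx)\in K_F$, and an admissible coupling from this point that almost surely stays in $F$.

The pair $(X^1,Y)$ stays in $K$, so $Y=RX^1$ until $X^1$ leaves $U$. Consider the events
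$$E_1=\{X^1_t\in U\text{ for all }t\le1\},\qquad E_2=\{|X^2_1-Rx|<\varepsilon/2\}.$$
Each has positive probability, by continuity of $\Gamma$ and the full support of Wiener measure. They are independent, so $\mathbb P[E_1\cap E_2]>0$.

On $E_1\cap E_2$ we have $|Y_1-Rx|<\varepsilon/2$, and hence $|Y_1-X^2_1|<\varepsilon$. This contradicts the choice of the coupling. ∎

*Proof of Theorem 3.* We first show that there is $r_0>0$, depending only on $D$, such that $\min_Kd\ge r_0$ for every viable set $K$.

Take $\delta$ from Lemma 7(3), with $\kappa_0=1/(2\operatorname{diam}D)$. Suppose that $r=\min_Kd\le\delta$, and let $\gamma$ be the chase of Proposition 13. There is a time $s$ with $k(s)=k(s+r)\ge\kappa_0$. Lemma 7(3) gives $k>0$ throughout $[s,s+r]$. By periodicity, $k>0$ almost everywhere on $[s,\infty)$.

Thus $\gamma$ runs forever around one component of $\partial D$. Its curvature is nonnegative, so this component is the rim of a hole. As a function of arc length, that curvature has period $r$. The hole is not a disc, so its curvature is nonconstant and has a least positive period. Let $r_0$ be the minimum of $\delta$ and these least periods over the finitely many holes.

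Now suppose that $N$ motions are pairwise shy. By Proposition 4, the set $K_F$ is nonempty for
$$F=\{|x^i-x^j|\ge\varepsilon\text{ for all }i\ne j\},$$
with some $\varepsilon>0$ and $J=\varnothing$. Each projection of $K_F$ onto two of the motions is viable. Any point of $K_F$ therefore consists of $N$ points at mutual intrinsic distances at least $r_0$. Compactness of $\overline D$ bounds $N$. ∎

## 6. Complements and conclusions.

### 6.1. Comparison with previous methods.

Lemma 6 is the reduction to pursuit that underlies the earlier results. It produces a chase, which is already a contradiction in a bounded CAT(0) domain, where geodesics have bounded length. When $D$ has a hole, infinite geodesics exist and the argument must continue.

The exponent $3/2$ in (4) also appears as the error term in the Gauss lemma of Bramson, Burdzy and Kendall (2013, Proposition 14). Here the exact coefficient of that term supplies the additional information. Hsu (1989) found a related influence of concave curvature on the short-time Neumann heat kernel outside a convex body. We do not use his expansion.

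### 6.2. Higher dimensions.

In a product of $j$ annuli in $\mathbb R^{2j}$, the Man can be shy of $j$ independent Lions. He takes his $i$th planar component to be the negative of the $i$th component of the $i$th Lion. So Theorem 1 does not extend to all higher-dimensional domains with corners.

In the plane, the two inequalities (7) control both coordinates of the Man. In higher dimensions there are further tangential directions. These allow the repulsive couplings that Kendall (2009) and Pascu and Popescu (2016) describe on manifolds without boundary, so our martingale argument does not apply.

### 6.3. Further questions.

1. Do two independent Brownian Lions suffice in every bounded domain with smooth boundary, in every dimension?
2. Is the concentric annulus the only smooth planar domain that supports arbitrarily many pairwise shy motions?
3. If $\partial D$ is real-analytic, the motion $R$ of Theorem 2 carries one whole boundary component onto a boundary component. Can it then be chosen to preserve $D$?
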